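\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\MString}{\mathrm{MString}}
\newcommand{\BString}{\mathrm{BString}}
\newcommand{\BUsix}{BU\langle 6\rangle}


\begin{document}

\title{String bordism of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

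\begin{abstract}
We determine, away from the primes 2 and 3, which string bordism
classes are algebraic. Every closed string manifold of positive even
dimension is, after multiplication by a power of 6, string bordant to
a nonsingular complex projective variety. Hence every integral modular
form of positive weight is, up to a power of 6, the Witten genus of a
projective string variety. The main step is to show that every
nonsingular projective variety has a generically finite string cover
of degree $2^a3^b$. The covers are built from the moduli spaces of
pointed rational curves.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Algebraic representatives}
A {\em variety} will always be a nonsingular complex projective scheme
of pure dimension. Varieties need not be connected, and they carry the
complex orientation.

By a theorem of Milnor, every complex bordism class of positive
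dimension contains a variety \cite[Chapter VII]{Stong}. The same
question may be asked for manifolds with more tangential structure.
For $SU$-bordism, Limonchenko, L\"u, and Panov \cite{LLP} have shown
that Calabi-Yau varieties generate the ring once 2 is inverted. We
study the question for string bordism, the source of the Witten genus.

\subsection{String varieties}
A virtual complex vector bundle $V$ is {\em even} if $c_1(V)=2x$ for
some integral class $x$. We then set
$$\lambda(V)=2x^2-c_2(V)\in H^4(-,\Z).$$
The class $\lambda$ is the spin characteristic class $\frac{1}{2}p_1$.
It does not depend upon the choice of $x$, and it is additive in $V$.

\begin{Def}
A variety $X$ is {\em string} if $T_X$ is even and
$\lambda(T_X)=0$ in $H^4(X,\Z)$.
\end{Def}

After a choice of string structure, a string variety of dimension $n$
has a class in the bordism group $\MString_{2n}$.

The familiar examples fall far short of generating. String complete
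intersections in projective space have vanishing Witten genus by a
result of Landweber and Stong, see \cite{HBJ} and the extension in
\cite{CH}. A string variety with $c_1=0$ has $c_2=0$ and is therefore
covered by a torus \cite{Yau}. The difficulty is one of sign. Cutting
by a divisor $D$ changes $p_1$ by $-D^2$, and cyclic covers move $p_1$
in the same direction.

\subsection{Bordism}
Our main result is an analog of Milnor's theorem.

\begin{thm}\label{one}
For $n>0$, the classes of string varieties form a subgroup of
$\MString_{2n}$ of finite index $2^a3^b$. In particular, for every
closed string manifold $M$ of dimension $2n$, some multiple
$6^k\cdot M$ is string bordant to a variety.
\end{thm}

The odd dimensional string bordism groups vanish when 6 is inverted.
So string varieties generate the whole ring $\MString_*[\frac16]$.
Theorem \ref{one} is proven in Section \ref{pfone}.

\subsection{Bundles}
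String manifolds equipped with a complex vector bundle of rank $r$ are
classified up to bordism by $\MString_*(BU(r))$.

\begin{thm}\label{two}
For $n,r\geq 0$, the group $\MString_{2n}(BU(r))[\frac16]$ is
generated over $\Z[\frac16]$ by the classes $[X,E]$, where $X$ is a
string variety and $E$ is a sum of $r$ algebraic line bundles.
\end{thm}

Theorem \ref{two} is proven in Section \ref{pftwo}. The case $r=0$ is
the larger part of Theorem \ref{one}.

\subsection{Covers}
Our string varieties are all obtained as covers of simpler varieties.

\begin{Def}
A {\em cover} of degree $\delta>0$ is a morphism $f:X\to Y$ between
varieties of the same dimension satisfying $f_*[X]=\delta\,[Y]$. Let
$$T_f=T_X-f^*T_Y.$$
The cover is {\em even} if $T_f$ is even. We then write
$\lambda(f)=\lambda(T_f)$.
\end{Def}

Covers are not required to be finite. The sign difficulty is removed
by the following result, in which $h$ is the hyperplane class.

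\begin{thm}\label{three}
For every $N\geq 2$, there is an even cover $g:Z\to\P^N$ of degree
$2^a3^b$ with
$$\lambda(g)=g^*h^2 \ \in H^4(Z,\Z).$$
\end{thm}

The exponents $a$ and $b$ depend upon $N$, but no prime larger than 3
divides the degree. The bordism results rest on this control of the
degree. A first consequence is the existence of string covers.

\begin{thm}\label{four}
Every variety $Y$ has a cover $X\to Y$ of degree $2^a3^b$ for which
$X$ is string.
\end{thm}

Neither prime can be omitted from Theorem \ref{four}. If $X\to\P^3$ is
a string cover of degree $\delta$, then Riemann-Roch yields
$$\chi\big(X,K_X^{1/2}(h)\big)=\delta/6 .$$
Theorems \ref{three} and \ref{four} are proven in Sections
\ref{pfthree} and \ref{pffour}.

\subsection{Applications}
The Witten genus of a string manifold of real dimension $2n$ is a
modular form of weight $n$ for $SL_2(\Z)$. The $q$-expansion is
integral, and the constant term is the $\widehat{A}$-genus \cite{HBJ}.

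\begin{cor}\label{wit}
Let $F$ be a modular form for $SL_2(\Z)$ of weight $n>0$ with integral
$q$-expansion. For some $k$, the form $6^k F$ is the Witten genus of
a string variety of dimension $n$.
\end{cor}

\begin{proof}
There are almost parallelizable manifolds of real dimensions 8 and 12
with $\widehat{A}$-genus 1 and 2, see \cite{MK}. They are string, and
their Witten genera are $E_4$ and $2E_6$. Since
$F\in\Z[\frac16][E_4,E_6]$, Theorem \ref{one} applies.
\end{proof}

\subsection{Earlier work}
Generators of $\MString_*[\frac16]$ were characterized by Hovey
\cite{Hovey}. McTague \cite{McTague} constructed generators from
Cayley plane bundles, which are smooth manifolds with no given
algebraic structure. We do not use these descriptions. Our input from
homotopy theory is the absence of torsion at primes $p\geq 5$
\cite{Giambalvo,HR} and the calculation of the homology of $\BUsix$ by
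Ando, Hopkins, and Strickland \cite{AHS}.

Pulling back a cover of projective space along a general translate is
a device of Bloch and Gieseker \cite{BG}. Hirzebruch \cite{Hirz} used
Kummer covers branched along line arrangements to construct surfaces
of positive signature. The covers of $\Mbar_{0,m}$ in Section
\ref{moduli} are the higher dimensional versions of his covers for the
complete quadrilateral, and one of his surfaces is used directly. The
birational splitting of bundles in Section \ref{split} is a variant of
the argument in \cite[Section 3.1]{LP}.

\subsection{Questions}
We do not determine the index in Theorem \ref{one}, so the problem
remains open at the primes 2 and 3. By the example of $\P^3$, our
construction by covers can not reach these primes.

Hirzebruch asked for a string manifold of real dimension 24 with
$\widehat{A}=1$ and $\widehat{A}(T_\C)=0$, see \cite{HBJ}. Such a
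manifold was found by Mahowald and Hopkins \cite{MH}. Corollary
\ref{wit} for $E_4^3-744\Delta$ yields a string variety with
$\widehat{A}=6^k$ and $\widehat{A}(T_\C)=0$. Is $k=0$ possible?

\section{Covers}

\subsection{Notation}
Picard groups are written additively, and $e^B$ denotes the $K$-theory
class of the line bundle $B$. We use the same letter for $B$ and its
first Chern class, and we often suppress pull-backs. For a virtual
bundle $V$, let
$$s_k(V)\in H^{2k}(-,\Z)$$
be the $k$th power sum of the Chern roots. If $V$ is even, then
$s_2(V)=2\lambda(V)$.

To avoid dividing by 2 in groups with torsion, we will compute
formally. Let $\Lambda$ be a free abelian group of finite rank, and
let $\Sym^*\Lambda$ be the associated polynomial ring. For an element
$V=\sum n_B\, e^B$ of the group ring $\Z[\Lambda]$, let
$$c(V)=\prod (1+B)^{n_B},\ \ \ \ s_k(V)=\sum n_B B^k .$$
If $c_1(V)\in 2\Lambda$, then $\lambda(V)\in\Sym^2\Lambda$ is defined
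and equals $\frac12 s_2(V)$. A homomorphism $\Lambda\to\Pic(X)$
carries $V$ to a virtual bundle on $X$ and carries the formal classes
$c$, $s_k$, $\lambda$ to the actual ones.

A composition of even covers is even, and the classes $\lambda$ add.

\begin{Def}
Let $q\geq 1$. A cover $f:X\to Y$ of degree $\delta$ is
{\em $q$-trivial} if
$$\int_X \Theta\big(c_i(T_X)\big)\cdot f^*\gamma\ \equiv\
\delta\int_Y\Theta\big(c_i(T_Y)\big)\cdot\gamma \pmod q$$
for all integral polynomials $\Theta$ and all $\gamma\in H^*(Y,\Z)$.
\end{Def}

A composition of $q$-trivial covers is $q$-trivial.

\subsection{Cyclic covers}
Let $B$ be a base point free line bundle on $Y$, and let $\ell\geq 2$.
By Bertini, a general section $\sigma$ of $\ell B$ has nonsingular
(possibly empty) zero divisor. The hypersurface $t^\ell=\sigma$ in the
total space of $B$ is a cover $f$ of $Y$ of degree $\ell$ with
\begin{equation}\label{cyc}
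T_f=e^B-e^{\ell B}.
\end{equation}
We call $f$ the {\em $\ell$-fold cover along $B$}. If $B$ is divisible
by $q$, then $c(T_f)\equiv 1 \pmod q$, so $f$ is $q$-trivial. Base
point free bundles remain base point free on every cover, so the
construction may be repeated.

\begin{lem}\label{moves}
Let $B$ and $B'$ be base point free on $Y$. There are even covers of
$Y$ of degrees $3$ and $8$ with
$$\lambda=-4B^2 \ \ \ \text{and}\ \ \ \lambda=-3(B^2+BB'+B'^2)$$
respectively. Both are $q$-trivial if $B$ and $B'$ are divisible
by $q$.
\end{lem}

\begin{proof}
The 3-fold cover along $B$ has, formally, $c_1=-2B$ and $s_2=-8B^2$.
The composition of the 2-fold covers along $B$, $B'$, and $B+B'$ has
$c_1=-2(B+B')$ and $s_2=-6(B^2+BB'+B'^2)$.
\end{proof}

The choice $B'=0$ is allowed and gives $\lambda=-3B^2$.

\subsection{Base change}
Let $P$ be $\P^N$ or $\P^1\times\P^1$. Let $g:Z\to P$ be a cover, and
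let $u:Y\to P$ be any morphism from a variety. By Kleiman's theorem
\cite{Kleiman}, $u$ becomes transverse to $g$ after composition with
a general element of the connected automorphism group of $P$. Then
$$f: X=Y\times_P Z\to Y$$
is a cover of the same degree as $g$, and $T_f$ is the pull-back of
$T_g$. We call $f$ the {\em base change} of $g$ along $u$.

\begin{lem}\label{bc}
If $P=\P^N$ and $u^*h$ is divisible by $q$, the base change $f$ is
$q$-trivial.
\end{lem}

\begin{proof}
The class of $X\subset Y\times Z$ is the pull-back of the diagonal,
$$\sum_{i=0}^N (u^*h)^i (g^*h)^{N-i}\ \equiv\ g^*h^N \pmod q ,$$
and $T_X$ is the restriction of $T_Y+T_g$. The class $g^*h^N$ has
integral $\deg(g)$ on $Z$ and annihilates all classes of positive
degree from $Z$.
\end{proof}

\section{Moduli of rational curves}\label{moduli}

\subsection{Divisors}\label{divs}
Let $N\geq 2$ and $m=N+3$. Throughout Section \ref{moduli},
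$$M=\Mbar_{0,m}$$
is the moduli space of stable genus 0 curves with markings
$[m]=\{1,\ldots,m\}$. The dimension of $M$ is $N$. The boundary $D$ is
a simple normal crossings divisor. Its components $D_T=D_{T^c}$ are
indexed by the splittings of $[m]$ into two parts of size at least 2.
A point $x\in M$ lies on $D_T$ exactly when an edge of the dual tree
of $x$ separates $T$ from $T^c$.

For $i\in S\subset[m]$ with $|S|\geq 4$, let $\psi_{i,S}\in\Pic(M)$ be
the pull-back of the cotangent line $\psi_i$ from $\Mbar_{0,S}$. We
write $\psi=\psi_{m,[m]}$. For a subset $Q=\{a,b,c,d\}$ of size 4, let
$h_Q=\psi_{a,Q}$ be the fiber class of
$$M\to\Mbar_{0,Q}\cong\P^1.$$
The three {\em boundary fibers} of this map are
$$D(ab|cd)=\sum_{a,b\in T,\ c,d\notin T} D_T$$
and the two similar sums. We will use the following standard facts.
\begin{enumerate}
\item[(i)] The ring $H^*(M,\Z)$ is torsion free and is generated by
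the $D_T$. The relations are generated by the equalities among the
three boundary fibers for each $Q$ and by the products $D_TD_{T'}=0$
of disjoint divisors. Moreover, $\Pic(M)=H^2(M,\Z)$. See \cite{Keel}.
\item[(ii)] We have $\int_M\psi^N=1$. A basis of $\Pic(M)$ is given by
$\psi$ and the $D_{I\cup\{m\}}$ for $I\subset[m-1]$ with
$1\leq|I|\leq m-4$. See \cite{Kapranov}.
\item[(iii)] For distinct $i,j,k$, we have
$\psi_{i,[m]}=\sum_{i\in T,\ j,k\notin T}D_T$. For $I$ as in (ii),
$$\psi_{m,[m]\setminus I}=\psi-\sum_{\emptyset\neq J\subset I}
D_{J\cup\{m\}} .$$
\end{enumerate}
By (ii) and (iii), the classes $\psi_{i,S}$ generate $\Pic(M)$.

The map $\Mbar_{0,k}\to\Mbar_{0,k-1}$ is log smooth, and its relative
logarithmic cotangent bundle is $\psi_k$. Therefore
\begin{equation}\label{logt}
T_M(-\log D)=\sum_{k=4}^m e^{-\psi_{k,[k]}}
\end{equation}
in $K$-theory. We define
\begin{equation}\label{kap}
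\kappa=s_2\big(T_M(-\log D)\big)=\sum_{k=4}^m\psi_{k,[k]}^2,
\ \ \ \ \ H=\sum_{|Q|=4}h_Q .
\end{equation}
The class $\kappa$ is intrinsic, so the expression \eqref{kap} holds
for every ordering of the markings.

\begin{lem}\label{coord}
Let $D_1,\ldots,D_j$ be the boundary components through $x\in M$.
There are units $t_1,\ldots,t_j$ on $M\setminus D$ such that $t_i$ has
order $1$ along $D_i$ and order $0$ along $D_{i'}$ for $i'\neq i$.
\end{lem}

\begin{proof}
Let $D_i$ correspond to the edge $vv'$ of the dual tree of $x$. Choose
markings $a,b$ in two different branches at $v$ and markings $c,d$ in
two different branches at $v'$, none of these branches containing the
edge $vv'$. No other edge separates two of the four markings from the
other two. Let $t_i$ be a cross ratio with divisor
$D(ab|cd)-D(ac|bd)$.
\end{proof}

\subsection{Free classes}
Let $\sC\subset\Pic(M)$ be the monoid of classes $B$ with the
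following property: for every $x\in M$, some effective divisor
supported on $D$ and missing $x$ has class $B$.

\begin{lem}\label{free}
All the classes $\psi_{i,S}$ lie in $\sC$. Hence $\sC$ generates the
group $\Pic(M)$.
\end{lem}

\begin{proof}
Boundary divisors pull back to sums of boundary divisors under the
forgetful maps, so we may work on $\Mbar_{0,S}$. Given a point $x$,
choose $j$ and $k$, distinct from $i$, in two different branches at
the vertex carrying $i$. No edge separates $i$ from both $j$ and $k$.
The expression for $\psi_i$ in (iii) then misses $x$.
\end{proof}

\begin{lem}\label{nbhd}
Every rational point in some neighborhood of $H$ in $\Pic(M)_\R$ has
a positive multiple in $\sC$.
\end{lem}

\begin{proof}
For $x\in M$, let $\sC_x\subset\Pic(M)_\R$ be the cone spanned by the
boundary components missing $x$. Only finitely many different cones
occur. So we need only show $H$ is interior to each $\sC_x$. By Lemma
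\ref{coord}, the components missing $x$ span $\Pic(M)_\R$. It is
therefore enough to write $H$ as a combination of all of them with
positive coefficients.

At least two of the three boundary fibers for $Q$ miss $x$. We
represent $h_Q$ by the average of the boundary fibers which miss $x$,
and we sum over $Q$.

Let $D_T$ miss $x$. Consider the subtrees of the dual tree of $x$
spanned by the markings of $T$ and of $T^c$. If they were disjoint,
an edge would separate $T$ from $T^c$. So they have a common vertex.
The vertex lies on the path between two markings $a,b\in T$ and on
the path between two markings $c,d\in T^c$. No edge can then separate
$a,b$ from $c,d$. The fiber $D(ab|cd)$ misses $x$ and contains $D_T$,
so $D_T$ occurs with positive coefficient.
\end{proof}

\subsection{The cone of squares}
Let $\sK\subset H^4(M,\R)$ be the convex cone spanned by the classes
$B^2$ for $B\in\sC$.

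\begin{prop}\label{interior}
The class $\kappa+3H^2$ lies in the interior of $\sK$.
\end{prop}

\begin{proof}
If not, there is a nonzero linear form $z$ on $H^4(M,\R)$ which is
non-negative on $\sK$ and satisfies $z(\kappa+3H^2)\leq 0$. By
\eqref{kap} and Lemma \ref{free}, both $\kappa$ and $H^2$ lie in
$\sK$. Hence
$$z(\kappa)=z(H^2)=0.$$

Consider the quadratic form $G(B)=z(B^2)$ on $\Pic(M)_\R$. By Lemma
\ref{nbhd}, $G$ is non-negative near $H$, and $G(H)=0$. Since
$$G(H+\epsilon B)+G(H-\epsilon B)=2\epsilon^2G(B),$$
the form $G$ is positive semidefinite.

Every $\psi_{i,S}^2$ occurs in \eqref{kap} for some ordering of the
markings. From $z(\kappa)=0$, we obtain $G(\psi_{i,S})=0$. A null
vector of a semidefinite form lies in the radical. The $\psi_{i,S}$
span $\Pic(M)_\R$, so $G=0$. Since $H^4(M,\R)$ is spanned by products
of divisors, $z=0$, which is a contradiction.
\end{proof}

We need an integral form of Proposition \ref{interior}. Let
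$\Sigma\subset H^4(M,\Z)$ be the set of classes
$$4B^2 \ \ \text{and}\ \ 3(B^2+BB'+B'^2),\ \ \ \ B,B'\in\sC .$$

\begin{lem}\label{semi}
There are $\sigma_1,\ldots,\sigma_j\in\Sigma$ with the following
property. For each $w\in H^4(M,\Z)$ and all sufficiently large
integers $t$,
$$t\,(\kappa+3H^2)+w=\sum_{i=1}^j n_i\sigma_i$$
with non-negative integers $n_i=O(t)$.
\end{lem}

\begin{proof}
The group generated by $\Sigma$ contains $B^2=4B^2-3B^2$ for all
$B\in\sC$. It then contains $2BB'$ and $3BB'$, and hence $BB'$. By
Lemma \ref{free}, it is all of $H^4(M,\Z)$. Choose finitely many
elements of $\Sigma$ which generate.

By Proposition \ref{interior}, $\kappa+3H^2$ stays in $\sK$ when we
subtract a small positive multiple of the sum of the chosen elements.
After enlarging the list, we may write
$$\kappa+3H^2=\sum_i\alpha_i\sigma_i$$
with all $\alpha_i>0$. As $t$ varies, the integral classes
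$$t\,(\kappa+3H^2)+w-\sum_i\lfloor t\alpha_i\rfloor\sigma_i$$
are bounded and thus finite in number. They are integral combinations
of the $\sigma_i$ with bounded coefficients. So we may take
$n_i=t\alpha_i+O(1)$.
\end{proof}

\subsection{Kummer covers}
Let $\Gamma$ be the group of units on $M\setminus D$ modulo constants.
It is free abelian of finite rank $\rho$. For $d\geq 1$, let
$$\pi:Z_d\to M$$
be the normalization of $M$ in the field obtained by adjoining the
$d$th roots of all the units. A unit which is a $d$th power in
$\C(M)$ is the $d$th power of a unit, so $\pi$ has degree $d^\rho$.

Let $x\in M$. We can complete the units $t_i$ of Lemma \ref{coord} to
a basis of $\Gamma$ by units $g_k$ which have order 0 along all the
boundary components through $x$. Near $x$, the $t_i$ are part of a
coordinate system and the $g_k$ are invertible. The equations
$$u_i^d=t_i,\ \ \ \ v_k^d=g_k$$
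define a nonsingular scheme, which must be $Z_d$ over a neighborhood
of $x$. Hence $Z_d$ is a variety, and
$$\pi^*D_T=d\,R_T$$
for nonsingular divisors $R_T$ whose sum $R$ has normal crossings.

\begin{lem}\label{phi}
There is a ring homomorphism
$$\varphi:H^*(M,\Z)\to H^*(Z_d,\Z),\ \ \ \ \varphi(D_T)=R_T,$$
and a compatible homomorphism $\varphi:\Pic(M)\to\Pic(Z_d)$. If
$B\in\sC$, then $\varphi(B)$ is base point free. Moreover,
$\int_{Z_d}\varphi(\pt)=d^{\rho-N}$ and
\begin{equation}\label{tz}
T_{Z_d}=\varphi\Big(\sum_{k=4}^m e^{-d\psi_{k,[k]}}
+\sum_{T}\big(e^{D_T}-1\big)\Big),
\end{equation}
where the last sum is over the components of $D$.
\end{lem}

\begin{proof}
If $\sum a_TD_T$ is the divisor of a unit, then $\sum a_TR_T$ is the
divisor of its $d$th root. If $D_T$ and $D_{T'}$ are disjoint, so are
$R_T$ and $R_{T'}$. The relations listed in (i) of Section \ref{divs}
are thus respected. If $\sum a_TD_T$ is effective and misses $x$, then
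$\sum a_TR_T$ is effective and misses $\pi^{-1}(x)$. So $\varphi(B)$
is base point free for $B\in\sC$.

Since $\pi^*=d\varphi$ on divisors, $\pi^*(\pt)=d^N\varphi(\pt)$,
which gives the integral. The local equations show
$T_{Z_d}(-\log R)=\pi^*T_M(-\log D)$. Formula \eqref{tz} then follows
from \eqref{logt} and the sequence
$$0\to T_{Z_d}(-\log R)\to T_{Z_d}\to
\bigoplus_T \mathcal{O}_{R_T}(R_T)\to 0 .$$
\end{proof}

Two boundary fibers for $Q$ give disjoint effective divisors of class
$\varphi(h_Q)$. So there is a morphism
$$u_Q:Z_d\to\P^1$$
under which $\mathcal{O}(1)$ pulls back to $\varphi(h_Q)$.

\subsection{A surface}
By \eqref{tz}, the Kummer covers produce large multiples of $\kappa$.
The term $3H^2$ in Proposition \ref{interior} will come from one of
the surfaces of \cite{Hirz}. Let $h_1$ and $h_2$ be the ruling classes
of $\P^1\times\P^1$.

\begin{lem}\label{surf}
There is an even cover $g:S\to\P^1\times\P^1$ of degree $64$ with
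$\lambda(g)=3h_1h_2$.
\end{lem}

\begin{proof}
Let $N=2$, so $M=\Mbar_{0,5}$ is the quintic del Pezzo surface. The
boundary consists of ten $(-1)$-curves with sum $-2K_M$. We have
$\rho=5$ and $\kappa=\pt$. For $Q\neq Q'$, we have $h_Qh_{Q'}=\pt$.

Let $S=Z_4$ and $g=(u_Q,u_{Q'})$. Then $g^*(h_1h_2)=\varphi(\pt)$, so
the degree of $g$ is $4^3$. By \eqref{tz}, $T_S$ is even and
$$s_2(T_S)=(16-10)\,\varphi(\pt).$$
Since $H^4(S,\Z)\cong\Z$, we find $\lambda(T_S)=3\varphi(\pt)$.
Finally, $\P^1\times\P^1$ is string.
\end{proof}

\subsection{Prescribing $\lambda$}
On any cover of $Z_d$, we again write $\varphi$ for the composition of
$\varphi$ with the pull-back.

\begin{prop}\label{adjust}
Let $W\in\Z[\Pic(M)]$ and $\alpha\in H^4(M,\Z)$. For every
sufficiently large power $d$ of $2$, there is a cover $X_d\to Z_d$
with the following properties.
\begin{enumerate}
\item[(a)] The integer $\delta_d=\int_{X_d}\varphi(\pt)$ is of the
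form $2^a3^b$.
\item[(b)] The class $T_{X_d}-\varphi(W)$ is even, and
$\lambda\big(T_{X_d}-\varphi(W)\big)=\varphi(\alpha)$.
\item[(c)] If $N\geq 3$, then
$\int_{X_d}s_N(T_{X_d})=\delta_d\cdot\big((-d)^N+O(d^2)\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
The cover is built in three steps.

Since $\sC$ generates $\Pic(M)$, it surjects onto
$\Pic(M)/2\Pic(M)$. We can therefore choose $B_0\in\sC$ so that
$$V_0=\sum_T\big(e^{D_T}-1\big)-W+e^{B_0}-e^{2B_0}$$
has first Chern class in $2\Pic(M)$. The choice is independent of $d$.
Let $X'\to Z_d$ be the 2-fold cover along $\varphi(B_0)$. By
\eqref{cyc} and \eqref{tz},
$$T_{X'}-\varphi(W)=\varphi\Big(\sum_k e^{-d\psi_{k,[k]}}+V_0\Big).$$
Since $d$ is even, this class is even, with
$$\lambda=\varphi\Big(\frac{d^2}{2}\,\kappa+\lambda(V_0)\Big).$$

Next, for each unordered pair $Q\neq Q'$, we take $d^2$ successive
base changes of the cover of Lemma \ref{surf} along $(u_Q,u_{Q'})$.
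Let $X''\to X'$ be the composition of all of them. Since $h_Q^2=0$,
the sum of the products $h_Qh_{Q'}$ is $\frac12H^2$. So
$T_{X''}-\varphi(W)$ is even, with
$$\lambda=\varphi\Big(\frac{d^2}{2}\,(\kappa+3H^2)+\lambda(V_0)\Big).$$

Finally, we apply Lemma \ref{semi} with $t=d^2/2$ and
$w=\lambda(V_0)-\alpha$. By Lemmas \ref{moves} and \ref{phi}, for each
$\sigma_i$ there is an even cover of degree 3 or 8 with
$\lambda=-\varphi(\sigma_i)$. We take $n_i$ such covers in succession
for every $i$. The result is $X_d$, and (b) holds. All the covers used
have degree 2, 3, 8, or 64, so (a) follows from Lemma \ref{phi}.

For (c), we add the contributions to $s_N$. For $k<m$, the class
$\psi_{k,[k]}^N$ vanishes for dimension reasons. So \eqref{tz}
contributes $\big((-d)^N+O(1)\big)\varphi(\pt)$. The covers of the
second step contribute nothing, since their classes $T_f$ are pulled
back from a surface and $N\geq 3$. There remain $O(d^2)$ cyclic
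covers. Their classes $T_f$ are the images under $\varphi$ of elements
of a finite subset of $\Z[\Pic(M)]$ which is independent of $d$.
\end{proof}

\subsection{Proof of Theorem \ref{three}}\label{pfthree}
We apply Proposition \ref{adjust} with
$$W=(N+1)\,e^{\psi}-1,\ \ \ \ \alpha=\psi^2,$$
and set $Z=X_d$. The bundle $\varphi(\psi)$ is base point free on $Z$,
and $\dim Z=N$. So $N+1$ general sections define a morphism
$g:Z\to\P^N$ with $g^*h=\varphi(\psi)$. Since $\psi^N=\pt$, the
degree of $g$ is $\delta_d$. By the Euler sequence,
$T_g=T_Z-\varphi(W)$. Hence $g$ is even and $\lambda(g)=g^*h^2$.
\qed

\section{String covers}

\subsection{Changing $\lambda$}
A {\em lattice on $Y$} is a free abelian group $\Lambda$ with a finite
basis, together with a homomorphism $\Lambda\to\Pic(Y)$ sending the
basis to base point free bundles. An element of $\Lambda$ is
{\em positive} if its coordinates are non-negative. Positive elements
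map to base point free bundles. A lattice on $Y$ is also a lattice on
every cover of $Y$.

\begin{prop}\label{change}
Let $\Lambda$ be a lattice on $Y$, let $q\geq 1$, and let
$\alpha\in q^2\Sym^2\Lambda$. There is an even $q$-trivial cover
$f:X\to Y$ of degree $2^a3^b$ with $\lambda(f)=\alpha$.
\end{prop}

\begin{proof}
Consider the monoid in $\Sym^2\Lambda$ generated by the elements
\begin{equation}\label{gens}
B^2\ \ \ \text{and}\ \ \ -3(B^2+BB'+B'^2)
\end{equation}
for positive $B$ and $B'$. It contains $-B^2=-3B^2+2B^2$. It then
contains $\pm 2BB'$ and $-3BB'$, and hence $\pm BB'$. So the monoid is
all of $\Sym^2\Lambda$. By composing covers, we may assume $\alpha$ is
$q^2$ times one of the elements \eqref{gens}.

For the second type, we apply Lemma \ref{moves} to $qB$ and $qB'$. For
the first, we choose a morphism $u:Y\to\P^N$ with $N\geq 2$ and
$u^*h=qB$. The base change along $u$ of the cover of Theorem
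\ref{three} has $\lambda=q^2B^2$. It is $q$-trivial by Lemma \ref{bc}.
\end{proof}

\subsection{Splitting}\label{split}
Every vector bundle acquires a filtration by line bundles on a
birational model \cite[Section 3.1]{LP}. We need a model whose own
tangent bundle splits.

\begin{lem}\label{spl}
Every variety $Y$ has a cover $Y'\to Y$ of degree $1$ for which
$T_{Y'}$ is an integral combination of line bundles in $K$-theory.
\end{lem}

\begin{proof}
Let $E$ be a bundle of rank $r\geq 2$ on $Y$, and let $\P(E)$ be the
bundle of lines in $E$. Choose a line bundle $L$ on $Y$ for which
$L(1)$ is base point free on $\P(E)$. The zero locus $Y_1$ of $r-1$
general sections of $L(1)$ is a cover of $Y$ of degree 1, and
$$T_{Y_1}=T_Y+E(1)-1-(r-1)\,L(1).$$
On $Y_1$, the bundle $E$ contains $\mathcal{O}(-1)$.

We start with $E=T_Y$ and repeat the construction with the quotient
$E/\mathcal{O}(-1)$ until the rank is 1. On the last variety, all the
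bundles $E$ which have occurred are filtered by line bundles. The
claim then follows from the displayed formula.
\end{proof}

\subsection{Proof of Theorem \ref{four}}\label{pffour}
By Lemma \ref{spl}, we may assume $T_Y$ is a combination of line
bundles. Each of them is a difference of very ample bundles. So $T_Y$
is the image of an element $\tau\in\Z[\Lambda]$ for some lattice
$\Lambda$ on $Y$. After the 2-fold cover along a positive element
congruent to $c_1(\tau)$ modulo 2, we may assume
$c_1(\tau)\in2\Lambda$. Proposition \ref{change} with $q=1$ and
$\alpha=-\lambda(\tau)$ now produces a string cover.
\qed

\section{Bordism}

\subsection{Characteristic numbers}
Fix $n,r\geq 0$ and a prime $p\geq 5$. Let
$$\Omega=\MString_{2n}(BU(r)),$$
a finitely generated abelian group. From now on, $M$ denotes a closed
oriented manifold of real dimension $2n$.

For even $k>0$, the power sum $s_k$ of the Chern roots is an integral
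polynomial in the Pontryagin classes. The polynomial defines a class
$s_k(M)\in H^{2k}(M,\Z)$. Modulo torsion,
\begin{equation}\label{cx}
s_k(T_M\otimes\C)=2s_k(M),
\end{equation}
and $s_k(Y)=s_k(T_Y)$ for a variety $Y$.

Let $\sN$ be the set of monomials of degree $n$ in the variables
$$s_2,\ s_4,\ s_6,\ \ldots,\ c_1,\ \ldots,\ c_r.$$
Integrating the monomials in $s_k(M)$ and $c_i(E)$ defines a map
$$\nu:\Omega\otimes\Z_p\to\Z_p^{\sN}.$$

\begin{lem}\label{inj}
The map $\nu$ is injective.
\end{lem}

\begin{proof}
The groups $\MString_*$ have no $p$-torsion \cite{Giambalvo,HR}, and
they vanish rationally in odd degree. The homology of $BU(r)$ is free
and lies in even degree. So the Atiyah-Hirzebruch spectral sequence
collapses at $p$, and $\Omega\otimes\Z_p$ is torsion free. Rational
bordism classes are determined by characteristic numbers.
\end{proof}

\subsection{Generators}
Let $\BUsix$ be the 5-connected cover of $BU$. A class in the oriented
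bordism group
\begin{equation}\label{mso}
MSO_{2n}\big(\BUsix\times BU(r)\big)\otimes\Z_p
\end{equation}
is a combination of triples $[M,\eta,E]$. Here, $\eta$ is a virtual
bundle of rank 0 with a lift to $\BUsix$. We define a linear map
$\Phi$ from \eqref{mso} to $\Z_p^{\sN}$ by integrating the monomials
of $\sN$ over $M$ after the substitution
\begin{equation}\label{subst}
c_i\mapsto c_i(E),\ \ \ \ \
s_k\mapsto
\begin{cases}
s_k(M) & \text{if $p-1$ divides $k$},\\
\frac12 s_k(\eta) & \text{otherwise}.
\end{cases}
\end{equation}
The two cases are separated because cyclic covers of degree prime to
$p$ will allow us to change $s_k$ freely when $p-1$ does not divide
$k$.

\begin{lem}\label{contain}
The image of $\nu$ is contained in the image of $\Phi$.
\end{lem}

\begin{proof}
Let $M$ be a string manifold with a bundle $E$. Since $\BString$ is
7-connected, $\eta=T_M\otimes\C-2n$ lifts to $\BUsix$. By \eqref{cx},
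$\nu[M,E]=\Phi[M,\eta,E]$.
\end{proof}

Recall that a Milnor hypersurface is a nonsingular divisor of bidegree
$(1,1)$ in a product of two projective spaces. A triple $[Y,\eta,E]$
is {\em standard} if
\begin{enumerate}
\item[(i)] $Y$ is a product of projective spaces and Milnor
hypersurfaces,
\item[(ii)] $\eta$ is a sum of terms
$(1-e^{L_1})(1-e^{L_2})(1-e^{L_3})$,
\item[(iii)] $E$ is a sum of line bundles $L$,
\end{enumerate}
where each $L_i$ and each $L$ is, up to sign, the hyperplane bundle of
a projective space factor.

\begin{lem}\label{std}
The group \eqref{mso} is generated over $\Z_p$ by standard triples.
\end{lem}

\begin{proof}
The map $MSp\to MSO$ is an equivalence away from 2 and factors through
$MU$. So complex bordism surjects onto oriented bordism at $p$, and we
may replace $MSO$ by $MU$.

The ring $MU_*$ is generated by projective spaces and Milnor
hypersurfaces \cite{Stong}. The $MU_*$-modules
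$MU_*((\C\P^\infty)^j)$ and $MU_*(BU(r))$ are free. They are generated
by products of projective spaces with their tautological line bundles.
In particular, the K\"unneth formula holds for $\BUsix\times BU(r)$.

The virtual bundle in (ii), formed from the three tautological line
bundles, defines a map
$$(\C\P^\infty)^3\to\BUsix.$$
By \cite[Section 2]{AHS}, for every even periodic ring spectrum $A$,
this map identifies $\operatorname{Spec}A_0(\BUsix)$ with the scheme
of normalized symmetric cocycles in three variables on the formal
group of $A$ with values in $\mathbb{G}_m$. The coordinate ring of the
latter is generated by the coefficients of the universal cocycle. So
$A_0(\BUsix)$ is generated as an $A_0$-algebra by the image of
$A_0((\C\P^\infty)^3)$. We take $A$ to be periodic complex bordism.
Since the product on $\BUsix$ is the sum of virtual bundles, the Lemma
follows.
\end{proof}

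\subsection{Approximation}

\begin{prop}\label{approx}
Let $[Y,\eta,E]$ be a standard triple, and let $q$ be a positive power
of $p$. There is a cover $X\to Y$ of degree $\delta$ prime to $p$ such
that $X$ is string and
$$\nu[X,E]\ \equiv\ \delta\cdot\Phi[Y,\eta,E] \pmod q .$$
\end{prop}

\begin{proof}
Let $\Lambda$ be the lattice on $Y$ with one basis element for each of
the ambient projective spaces. By the Euler sequence and adjunction,
$T_Y$ is the image of an element $\tau\in\Z[\Lambda]$. We view $\eta$
also as an element of $\Z[\Lambda]$. It lies in the cube of the
augmentation ideal, so $s_2(\eta)=0$ in $\Sym^2\Lambda$.

For even $k>0$, let $\theta_k\in\Sym^k\Lambda\otimes\Z_p$ be
$s_k(\tau)$ if $p-1$ divides $k$, and $\frac12s_k(\eta)$ otherwise.
Since $p\geq 5$, we have
\begin{equation}\label{t2}
\theta_2=0.
\end{equation}
We write
$$\frac{1}{p-1}\Big(\frac12\,\eta-\tau\Big)=\sum_b a_b\,e^b,$$
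a finite sum over $b\in\Lambda$ with $a_b\in\Z_p$. Let $\zeta$ run
over the $(p-1)$st roots of unity in $\Z_p$. The sum
$\sum_\zeta(1-\zeta^k)$ is 0 if $p-1$ divides $k$ and is $p-1$
otherwise. Therefore
\begin{equation}\label{teich}
\theta_k=s_k(\tau)+\sum_{b,\zeta}a_b\,(1-\zeta^k)\,b^k
\end{equation}
for all even $k>0$.

For each pair $(b,\zeta)$, choose a positive element $B\in\Lambda$ and
integers $\ell\geq2$ and $j\geq 0$ with
$$B\equiv b,\ \ \ \ \ell\equiv\zeta,\ \ \ \ j\equiv a_b \pmod{q^2}.$$
Take $j$ successive $\ell$-fold covers along $B$. By \eqref{cyc}, they
add $j(1-\ell^k)B^k$ to $s_k$. After all the pairs are treated, take
one more 2-fold cover along a positive element of $q^2\Lambda$, chosen
to make the formal first Chern class lie in $2\Lambda$. Such an
element exists since $q$ is odd.

We obtain a cover $Y'\to Y$ of degree $\delta'$ prime to $p$. The
tangent bundle of $Y'$ is the image of an element
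$\tau'\in\Z[\Lambda]$ with $c_1(\tau')\in 2\Lambda$. By \eqref{teich},
$$s_k(\tau')\equiv\theta_k \pmod{q^2}$$
for all even $k>0$. These classes are pulled back from $Y$. So the
integrals over $Y'$ of the monomials in $s_k(Y')$ and $c_i(E)$ agree
with $\delta'\cdot\Phi[Y,\eta,E]$ modulo $q$.

By \eqref{t2}, the element $2\lambda(\tau')=s_2(\tau')$ is divisible
by $q^2$. Hence $\lambda(\tau')\in q^2\Sym^2\Lambda$. We apply
Proposition \ref{change} to $Y'$ with $\alpha=-\lambda(\tau')$. The
resulting variety $X$ is string, and $X\to Y'$ is a $q$-trivial cover
of degree prime to $p$.
\end{proof}

\subsection{Proof of Theorem \ref{two}}\label{pftwo}
Let $\Omega'\subset\Omega$ be the subgroup generated by string
varieties with sums of algebraic line bundles. The module
$\nu(\Omega'\otimes\Z_p)$ is finitely generated, and hence closed in
$\Z_p^{\sN}$.

Let $[Y,\eta,E]$ be a standard triple. By Proposition \ref{approx},
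$\Phi[Y,\eta,E]$ is a $p$-adic limit of elements
$$\delta^{-1}\,\nu[X,E]\ \in\ \nu(\Omega'\otimes\Z_p).$$
By Lemma \ref{std}, the entire image of $\Phi$ lies in
$\nu(\Omega'\otimes\Z_p)$. Lemmas \ref{contain} and \ref{inj} then
give
$$\Omega'\otimes\Z_p=\Omega\otimes\Z_p .$$
The equality holds for every $p\geq 5$. So the finitely generated
group $\Omega/\Omega'$ is finite of order $2^a3^b$.
\qed

\subsection{Signs}
To pass from generators to representatives, we must show that the
negative of an algebraic class is algebraic.

\begin{lem}\label{signs}
For even $n\geq 4$, there are string varieties $X^+$ and $X^-$ of
dimension $n$ with
$$\int_{X^+}s_n(X^+)>0,\ \ \ \ \int_{X^-}s_n(X^-)<0 .$$
\end{lem}

\begin{proof}
For $X^+$, we apply Proposition \ref{adjust} with $N=n$, $W=0$,
$\alpha=0$, and $d$ large.

For $X^-$, we start with $\P^n$. Take the 2-fold cover along $h$ and
then the 3-fold cover along $th$, for a large integer $t$. The tangent
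bundle has $c_1=(n-2t)h$, so it is even. It has $\lambda=-jh^2$, where
$$j=4t^2-\frac{n-2}{2}>0.$$
Let $g:Z\to\P^n$ be the cover of Theorem \ref{three}. After $j$
successive base changes of $g$ along the maps to $\P^n$, we obtain a
string variety $X^-$. The integral of $s_n(X^-)$, divided by the
degree over $\P^n$, is
$$(n+1)+(1-2^n)+(1-3^n)\,t^n+\frac{j}{\deg(g)}\int_Z s_n(T_g).$$
Since $n\geq 4$, the sum is negative for large $t$.
\end{proof}

\subsection{Proof of Theorem \ref{one}}\label{pfone}
Let $R_n\subset\MString_{2n}$ be the set of classes of string
varieties, with the empty variety included. It is a monoid under
disjoint union. By Theorem \ref{two} for $r=0$, the group generated by
$R_n$ has index $2^a3^b$. We prove by induction on $n>0$ that $R_n$ is
itself a group.

It suffices to show that the non-negative rational combinations of
elements of $R_n$ fill $\MString_{2n}\otimes\Q$. Indeed, for each
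$x\in R_n$, there are then $k\geq 1$ and $y\in R_n$ with $kx+y$
torsion. Multiplying by the order shows $-x\in R_n$.

The ring $\MString_*\otimes\Q\cong H_*(\BString,\Q)$ is polynomial,
with one generator of real dimension $2n$ for each even $n\geq 4$. If
$n$ is odd or $n=2$, there is nothing to prove. For even $n\geq 4$,
the decomposable classes form the hyperplane $\int s_n=0$. By Theorem
\ref{two}, the hyperplane is spanned by the products
$$R_i\cdot R_{n-i}\subset R_n,\ \ \ \ 0<i<n.$$
By induction, these products are closed under negation. So their
non-negative combinations fill the hyperplane. By Lemma \ref{signs},
$R_n$ also contains classes on both sides of the hyperplane.
\qed

\begin{thebibliography}{99}

\bibitem{AHS} M. Ando, M. Hopkins, and N. Strickland,
{\em Elliptic spectra, the Witten genus and the theorem of the cube},
Invent. Math. {\bf 146} (2001), 595--687.

\bibitem{BG} S. Bloch and D. Gieseker,
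{\em The positivity of the Chern classes of an ample vector bundle},
Invent. Math. {\bf 12} (1971), 112--117.

\bibitem{CH} Q. Chen and F. Han,
{\em Witten genus and string complete intersections},
Pacific J. Math. {\bf 234} (2008), 249--259.

\bibitem{Giambalvo} V. Giambalvo,
{\em On $\langle 8\rangle$-cobordism},
Illinois J. Math. {\bf 15} (1971), 533--541.

\bibitem{Hirz} F. Hirzebruch,
{\em Arrangements of lines and algebraic surfaces},
in Arithmetic and geometry II, Progr. Math. {\bf 36},
Birkh\"auser, 1983, 113--140.

\bibitem{HBJ} F. Hirzebruch, T. Berger, and R. Jung,
{\em Manifolds and modular forms}, Vieweg, 1992.

\bibitem{Hovey} M. Hovey,
{\em The homotopy of $\MString$ and $MU\langle 6\rangle$ at large
primes}, Algebr. Geom. Topol. {\bf 8} (2008), 2401--2414.

\bibitem{HR} M. Hovey and D. Ravenel,
{\em The $7$-connected cobordism ring at $p=3$},
Trans. Amer. Math. Soc. {\bf 347} (1995), 3473--3502.

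\bibitem{Kapranov} M. Kapranov,
{\em Chow quotients of Grassmannians I},
Adv. Soviet Math. {\bf 16}, Part 2, Amer. Math. Soc., 1993, 29--110.

\bibitem{Keel} S. Keel,
{\em Intersection theory of moduli space of stable $n$-pointed curves
of genus zero}, Trans. Amer. Math. Soc. {\bf 330} (1992), 545--574.

\bibitem{Kleiman} S. Kleiman,
{\em The transversality of a general translate},
Compositio Math. {\bf 28} (1974), 287--297.

\bibitem{LP} Y.-P. Lee and R. Pandharipande,
{\em Algebraic cobordism of bundles on varieties},
J. Eur. Math. Soc. {\bf 14} (2012), 1081--1101.

\bibitem{LLP} I. Limonchenko, Z. L\"u, and T. Panov,
{\em Calabi-Yau hypersurfaces and $SU$-bordism},
Proc. Steklov Inst. Math. {\bf 302} (2018), 270--278.

\bibitem{MH} M. Mahowald and M. Hopkins,
{\em The structure of $24$ dimensional manifolds having normal bundles
which lift to $BO[8]$}, Contemp. Math. {\bf 293} (2002), 89--110.

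\bibitem{McTague} C. McTague,
{\em The Cayley plane and string bordism},
Geom. Topol. {\bf 18} (2014), 2045--2078.

\bibitem{MK} J. Milnor and M. Kervaire,
{\em Bernoulli numbers, homotopy groups, and a theorem of Rohlin},
Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960,
454--458.

\bibitem{Stong} R. Stong,
{\em Notes on cobordism theory}, Princeton Univ. Press, 1968.

\bibitem{Yau} S.-T. Yau,
{\em Calabi's conjecture and some new results in algebraic geometry},
Proc. Nat. Acad. Sci. U.S.A. {\bf 74} (1977), 1798--1799.

\end{thebibliography}

\end{document}
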